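\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dint}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Ornstein--Uhlenbeck convex hulls]{Ornstein--Uhlenbeck convex hulls: Absorption Probabilities for Arbitrary Endpoints and L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

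\begin{document}

\begin{abstract}
Kabluchko recently computed the probability that the convex hull of a stationary Ornstein--Uhlenbeck process in $\R^d$, or of a circular Ornstein--Uhlenbeck loop, contains the origin. For every $d\ge2$, we determine the absorption probability of an Ornstein--Uhlenbeck path conditionally on both of its endpoints. This solves the absorption problem for Brownian bridges between arbitrary points and for Brownian motion with drift. It also yields the joint density of the time at which a Brownian convex hull absorbs a given point and the position of the motion at that time. For centered, rotation-invariant Gaussian endpoints the answer is a single integral, which contains both of Kabluchko's formulas.

We then replace Brownian motion by an arbitrary symmetric L\'evy process in general position, observed on $[1,\eee^T]$. As $T\to\infty$, the non-absorption probability lies asymptotically between $2/\pi$ and $1$ times $(T/2)^{d-1}\eee^{-T/2}/(d-1)!$, and both constants are optimal. For every symmetric $\alpha$-stable process the exact constant is $\sin(\pi\alpha/4)/(\pi\alpha/4)$. The high-dimensional transition at $T=2d$, with its Gaussian profile, is the same for all these L\'evy processes.
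\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
A random convex hull in $\R^d$ is said to \emph{absorb} the points that it contains. The probability of absorbing the origin was found by Wendel~\cite{Wendel} for independent symmetric points, and by Kabluchko--Vysotsky--Zaporozhets~\cite{KVZ} for symmetric random walks. In continuous time, formulas valid in all dimensions are very recent. To state them, write $X_I:=\{X_t:t\in I\}$ for the range of a path over a set of times $I$, and put
\[
\Psi_m(\theta):=\sum_{j=0}^\infty\frac{\theta^{m+2j}}{(m+2j)!},
\qquad
\Lambda_d(T):=\frac{(T/2)^{d-1}}{(d-1)!}\,\eee^{-T/2}.
\]
Let $U$ be the stationary Ornstein--Uhlenbeck (OU) process in $\R^d$ with covariance $\eee^{-|t-s|/2}I_d$. Let $V^{(T)}$ be the circular OU loop, the centered Gaussian process on $[0,T]$ with covariance $\cosh(T/4-|t-s|/2)I_d/\cosh(T/4)$. Kabluchko~\cite[Theorem~1.1]{K1} proved that
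\begin{align}
\Pp(0\in\conv U_{[0,T]})
&=\frac2\pi\int_0^{\arsinh\sqrt{\eee^T-1}}
\frac{\Psi_d(\theta)\,\dint\theta}{\sqrt{\eee^T-\cosh^2\theta}},
\label{eq:KB}\\
\Pp(0\in\conv V^{(T)}_{[0,T]})&=\frac{\Psi_{d+1}(T/2)}{\sinh(T/2)}.
\label{eq:KA}
\end{align}
He deduced that $\Pp(0\notin\conv U_{[0,T]})\sim\frac2\pi\Lambda_d(T)$ as $T\to\infty$, and that in high dimension absorption sets in at $T=2d$. The sequel~\cite{K2}, which extends the planar results of~\cite{K3}, gives the probability that a prescribed point is absorbed by a Brownian motion or by a closed Brownian bridge.

In all these formulas the terminal point of the path is either integrated out or equal to the initial point, and the process is Gaussian. We remove the first restriction from the exact formulas, and the second from the asymptotic results for $U$. Unless stated otherwise, $d\ge2$.

\subsection{Paths with prescribed endpoints}
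Let $W$ be a standard Brownian motion in $\R^d$ starting at $0$, with transition density $p_t(x,y)$. For $x,y\in\R^d\setminus\{0\}$, consider the Brownian bridge from $x$ to $y$ and its absorption probability,
\[
W^{x,y}_t:=(1-t)x+ty+W_t-tW_1,
\qquad
P_d(x,y):=\Pp\bigl(0\in\conv W^{x,y}_{[0,1]}\bigr).
\]
Our formulas are built from one nonnegative kernel. Let
\[
\xi:=\tfrac12\bigl(\eta_1^2+\vartheta_2^2\eta_2^2+\cdots+\vartheta_{d-1}^2\eta_{d-1}^2\bigr),
\]
where the $\eta_i$ are standard normal, the $\vartheta_i$ are uniform on $[0,1]$, and all are independent. Write $|x\wedge y|$ for the area of the parallelogram spanned by $x$ and $y$, and $a_+:=\max(a,0)$. Define
\begin{equation}\label{eq:psi}
\psi(x,y):=\frac{|x\wedge y|}{\sqrt\pi\,\Gamma(d/2)\,\|y\|^2}\,
\Ee\Bigl[\xi^{-(d+1)/2}\bigl((\xi-\langle x,y\rangle)^2-\|x\|^2\|y\|^2\bigr)_+^{1/2}\Bigr]
\end{equation}
for linearly independent $x,y$, and $\psi(x,y):=0$ otherwise. We also need the Green function of Brownian motion with drift $x$, which is expressed by the modified Bessel function $K_\nu$:
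\[
G_x(z):=\int_0^\infty p_h(hx,z)\,\dint h
=\frac{2\,\eee^{\langle x,z\rangle}}{(2\pi)^{d/2}}
\Bigl(\frac{\|x\|}{\|z\|}\Bigr)^{d/2-1}K_{d/2-1}(\|x\|\|z\|).
\]

\begin{theorem}[Exact absorption probabilities for arbitrary endpoints]\label{thm:endpoints}
For all $x,y\in\R^d\setminus\{0\}$,
\begin{equation}\label{eq:endpoints}
P_d(x,y)=\int_{\R^d}G_x(z-y)\,\psi(x,z)\,\dint z.
\end{equation}
The same function describes OU bridges and Brownian motion with drift: for every $T>0$,
\begin{align}
\Pp\bigl(0\in\conv U_{[0,T]}\mid U_0=x,\ U_T=y\bigr)
&=P_d\Bigl(x,\frac{y}{2\sinh(T/2)}\Bigr),\label{eq:oubridge}\\
\Pp\bigl(0\in\conv\{x+ty+W_t:t\ge0\}\bigr)&=P_d(x,y).\label{eq:drift}
\end{align}
\end{theorem}

The kernel $\psi$ has a probabilistic meaning of its own. Put
\[
\tau_x:=\inf\{t\ge0:0\in x+\conv W_{[0,t]}\},
\qquad
\psi_t(x,y):=\frac1t\,\psi\Bigl(\frac x{\sqrt t},\frac y{\sqrt t}\Bigr).
\]

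\begin{theorem}[Time and place of absorption]\label{thm:joint}
For every $x\ne0$, the pair $(\tau_x,\,x+W_{\tau_x})$ has the density
\[
(t,y)\longmapsto p_t(x,y)\,\psi_t(x,y),\qquad t>0,\quad y\in\R^d.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:endpoints}. The diagonal values $P_d(x,x)$ and the law of $\tau_x$ alone are known from~\cite{K2}, where they appear as one-dimensional integrals with integrands of varying sign. To our knowledge, the dependence on the terminal point is new for $d\ge3$.

\begin{example}[$d=2$]
In the plane,
\[
\psi(x,y)=\frac{|x\wedge y|}{\pi\|y\|^2}
\int_{\|x\|\|y\|+\langle x,y\rangle}^\infty
\sqrt{(r-\langle x,y\rangle)^2-\|x\|^2\|y\|^2}\;\frac{\eee^{-r}}{r^2}\,\dint r.
\]
Here $\tau_x$ is the time at which the range of the winding angle reaches $\pi$. This special case can therefore also be approached through the skew-product decomposition and Imhof's work on the Brownian range~\cite{Imhof}.
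\end{example}

\subsection{Paths with Gaussian endpoints}
For $A,B>0$ and $C^2<AB$, let $\Ee_{A,B,C}$ denote integration over $(x,y)\in\R^d\times\R^d$ against the probability density proportional to
\[
\exp\bigl(-\tfrac A2\|x\|^2-\tfrac B2\|y\|^2+C\langle x,y\rangle\bigr).
\]
These are all the nondegenerate centered Gaussian laws that are invariant under simultaneous orthogonal transformations of $x$ and $y$. Put
\[
\Delta(\theta):=AB-(C-1+\cosh\theta)^2,
\]
and let $\theta_*$ be the positive zero of $\Delta$, so that $\cosh\theta_*=1+\sqrt{AB}-C$.

\begin{theorem}[Exact absorption probabilities for Gaussian endpoints]\label{thm:gauss}
For all such $A,B,C$,
\begin{equation}\label{eq:gauss}
\Ee_{A,B,C}\,P_d=\frac2\pi\int_0^{\theta_*}
\left[\Psi_d(\theta)+\frac{(C-1)\sinh\theta}{\Delta(\theta)+\sinh^2\theta}\,\Psi_{d+1}(\theta)\right]
\frac{\dint\theta}{\sqrt{\Delta(\theta)}}.
\end{equation}
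\end{theorem}

The proof is given in Subsection~\ref{subsec:gauss}.

\begin{example}[OU processes, loops and arcs]
Up to a time change and a positive rescaling, $U$ and $V^{(T)}$ are a Brownian motion and a Brownian bridge shifted by an independent Gaussian vector~\cite[Section~5.4]{K1}. In this way $U_{[0,T]}$ corresponds to $C=1$ and $AB=\eee^T$, and \eqref{eq:gauss} becomes \eqref{eq:KB}. The arc $V^{(T)}_{[0,s]}$, $0<s<T$, corresponds to
\[
\sqrt{AB}=\frac{\sinh(T/2)}{\sinh((T-s)/2)},
\qquad
C=1+\frac{\sinh(s/2)}{\sinh((T-s)/2)}.
\]
The full loop is the limit $C\to\infty$, $\theta_*\to T/2$. The first term in \eqref{eq:gauss} then disappears, while the second concentrates at $\theta_*$ and tends to
\[
\frac{\Psi_{d+1}(T/2)}\pi\int_0^\infty\frac{\dint\Delta}{(\Delta+\sinh^2(T/2))\sqrt\Delta},
\]
which is \eqref{eq:KA}.
\end{example}

\begin{example}[The Slepian process]
For $0<T\le1$, the process $(W_{t+1}-W_t)_{0\le t\le T}$ is, given its endpoints, a rescaled Brownian bridge. It corresponds to $A=B=2/(2-T)$ and $C=2-A$. In the plane the answer is elementary:
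\begin{equation}\label{eq:slepian}
\Pp\bigl(0\in\conv\{W_{t+1}-W_t:0\le t\le T\}\bigr)=T/2,\qquad d=2;
\end{equation}
see the end of Section~\ref{sec:cones}.
\end{example}

\subsection{Convex hulls of symmetric L\'evy processes}
Call a L\'evy process $X$ in $\R^d$ \emph{admissible} if the law of $X_1$ is centrally symmetric and charges no affine hyperplane. No moments, isotropy or self-similarity are assumed. Put
\[
\nu_X(T):=\Pp\bigl(0\notin\overline{\conv}\,X_{[1,\eee^T]}\bigr).
\]
If $X$ is $\alpha$-stable, this is the non-absorption probability over $[0,T]$ of the stationary stable OU process $\eee^{-t/\alpha}X_{\eee^t}$. For $X=W$, the latter process is $U$.

\begin{theorem}[Optimal long-time bounds]\label{thm:levy}
For every admissible process $X$,
\begin{equation}\label{eq:levy}
\frac2\pi\le\liminf_{T\to\infty}\frac{\nu_X(T)}{\Lambda_d(T)}
\le\limsup_{T\to\infty}\frac{\nu_X(T)}{\Lambda_d(T)}\le1.
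\end{equation}
If, in addition, $X$ is $\alpha$-stable with $0<\alpha\le2$, then, whatever its spectral measure,
\begin{equation}\label{eq:stable}
\nu_X(T)\sim c_\alpha\Lambda_d(T),
\qquad c_\alpha:=\frac{\sin(\pi\alpha/4)}{\pi\alpha/4}.
\end{equation}
Since $c_2=2/\pi$ and $c_\alpha\to1$ as $\alpha\downarrow0$, neither constant in \eqref{eq:levy} can be improved.
\end{theorem}

Thus the Gaussian constant of~\cite{K1} is the smallest possible. We have no exact formula at finite $T$ in the non-Gaussian case, and \eqref{eq:stable} shows that there is no distribution-free one. In high dimension, however, the law of $X$ becomes irrelevant. Let $\varphi$ and $\Phi$ denote the standard normal density and distribution function.

\begin{theorem}[Universality of the high-dimensional transition]\label{thm:highdim}
For each $d$, let $X^{(d)}$ be any admissible process in $\R^d$. If $(T_d-2d)/(2\sqrt d)\to z\in\R$, then $1-\nu_{X^{(d)}}(T_d)\to\Phi(z)$.
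\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:cones} proves Theorem~\ref{thm:gauss}. The reduction to conic intrinsic volumes follows~\cite{K1}. Instead of summing over faces, we compute these volumes by isotonic regression, whose link with order cones is classical~\cite{RWD}, and by the Poisson structure of concave majorants~\cite{Groeneboom,AP}. Section~\ref{sec:endpoints} proves Theorems~\ref{thm:endpoints} and~\ref{thm:joint}. As in~\cite{K2}, a Gaussian average has to be undone; here it is an average over Gram matrices. Section~\ref{sec:levy} proves Theorems~\ref{thm:levy} and~\ref{thm:highdim}. It rests on an identity of Bolotin--Zaporozhets~\cite{BZ1,BZ2}, used in the stick-breaking form familiar from~\cite{PUB}. A random drop of dimension similar to ours occurs, for random walks, in the work of Kabluchko--Tarasov~\cite{KT}.

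\section{Preliminaries}\label{sec:prelim}

\subsection{The conic Crofton formula}
Let $\mathbb W\subseteq\R^m$ be a nonzero pointed polyhedral cone. Let $J$ be the dimension of the face whose relative interior contains the metric projection onto $\mathbb W$ of a standard Gaussian vector. The probabilities $\Pp(J=k)$ are the conic intrinsic volumes of $\mathbb W$. If $\mathcal A$ is a $d\times m$ matrix with independent standard normal entries, then
\begin{equation}\label{eq:crofton}
\Pp(\ker\mathcal A\cap\mathbb W\ne\{0\})=2\,\Pp(J\in\{d+1,d+3,\ldots\});
\end{equation}
see~\cite[Corollary~5.2]{AL}. For $d\ge m$ both sides vanish.

\subsection{Random walks}
In the following facts, $(S_n)$ is a random walk with independent identically distributed increments and $S_0=0$.

\medskip\noindent
(F1) \cite[Section~4]{AP}. Let the walk be real with atomless increments. Let $N$ be independent of it, with $\Pp(N=n)=(1-q)q^n$ for $n\ge0$. The pairs (length, increment) of the faces of the concave majorant of $(S_j)_{j\le N}$ form a Poisson process with intensity $j^{-1}q^j\,\Pp(S_j\in\dint x)$, $j\ge1$.

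\medskip\noindent
(F2) \cite[Theorems~1.1, 5.1 and~5.2]{KVZ}. Let the increments be symmetric in $\R^d$ and charge no affine hyperplane. Then $\Pp(0\notin\conv\{S_1,\ldots,S_n\})$ depends only on $n$ and $d$. For fixed $d$ it is $O(n^{-1/2}(\log n)^{d-1})$. It tends to $1-\Phi(z)$ if $d\to\infty$ and $(\log n-2d)/(2\sqrt d)\to z$.

\medskip\noindent
(F3) \cite[Proposition~4.9]{BZ1}, \cite[Section~2]{BZ2}. Let $x_1,\ldots,x_n\in\R^d$ and let $F\subseteq\R^d$ be convex. The number of permutations $\sigma$ for which $F$ meets
\[
\conv\{x_{\sigma(1)}+\cdots+x_{\sigma(j)}:0\le j\le n\}
\]
equals the number of permutations for which $F$ meets the zonotope $\sum_c[0,\sum_{i\in c}x_i]$, where $c$ runs over the cycles of the permutation.

\medskip\noindent
(F4) \cite[Chapters~XII and~XVIII]{Feller}. For a real walk with symmetric atomless increments, $|t|<1$ and $\lambda\ge0$,
\[
1+\sum_{k\ge1}t^k\,\Ee[\eee^{-\lambda S_k};S_1,\ldots,S_k>0]
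=\exp\sum_{j\ge1}\frac{t^j}{2j}\,\Ee\,\eee^{-\lambda|S_j|}.
\]
In particular, $q_k:=\Pp(S_1,\ldots,S_k>0)=4^{-k}\binom{2k}k$.

\medskip\noindent
(F5) The Kolmogorov--Rogozin inequality~\cite[Chapter~2]{Petrov} gives an absolute constant $c_0$ such that, for every symmetric real walk, $a\in\R$ and $x>0$,
\[
\Pp(|S_n-a|\le3x)\le c_0\bigl(n\,\Pp(|S_1|\ge x)\bigr)^{-1/2}.
\]

\subsection{Brownian bridges}
Multiplying the points of a set by positive numbers does not affect whether its convex hull contains $0$. We combine this with time inversion, which is checked by comparing means and covariances:
\begin{equation}\label{eq:inversion}
\bigl((1+h)W^{x,y}_{1/(1+h)}\bigr)_{h\ge0}\stackrel{\rm d}=(y+hx+W_h)_{h\ge0}.
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $x,y\ne0$. Then $P_d(x,y)=\Pp(0\in\conv W^{x,y}_{(0,1)})$, and \eqref{eq:oubridge} and \eqref{eq:drift} hold. Moreover, for every $k>0$ and every orthogonal map $O$,
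\begin{equation}\label{eq:invariance}
P_d(kOx,Oy/k)=P_d(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The probability that $0$ is interior to $\conv W_{[0,t]}$ is positive and does not depend on $t$. By Blumenthal's zero--one law it equals one. Local absolute continuity and time reversal show that $x$ and $y$ are almost surely interior to the hull of $W^{x,y}$.

Let $\mathcal E$ be the set of continuous paths from $x$ to $y$ whose hull has $x$ and $y$ in its interior and $0$ on its boundary. Put $\phi(t):=t(1-t)x$. For $f\in\mathcal E$ there is $w\ne0$ with $\langle w,f(t)\rangle\ge0$ for all $t$, and the inequality is strict at $t=0,1$. Hence $\langle w,f+\varepsilon\phi\rangle>0$ on $[0,1]$ for all $\varepsilon>0$. It follows that each line in direction $\phi$ meets $\mathcal E$ at most once. By Fubini's theorem, $\Pp(W^{x,y}+\varepsilon\phi\in\mathcal E)=0$ for almost every $\varepsilon$. By the Cameron--Martin theorem, this also holds for $\varepsilon=0$.

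So, almost surely, the origin is absorbed only as an interior point, and it is then absorbed by $W^{x,y}_{(0,1)}$. Now \eqref{eq:inversion} and the symmetry $P_d(x,y)=P_d(y,x)$ give \eqref{eq:drift}. Brownian scaling and isotropy in \eqref{eq:drift} give \eqref{eq:invariance}. Finally, write $U_t=\eee^{-t/2}W_{\eee^t}$. The conditioning in \eqref{eq:oubridge} produces a Brownian bridge of duration $\eee^T-1$ from $x$ to $\eee^{T/2}y$, so \eqref{eq:oubridge} follows from scaling and \eqref{eq:invariance}.
\end{proof}

\section{Finite-dimensional cones and their scaling limit}\label{sec:cones}

\subsection{A two-parameter family of cones}
Fix $u,v>0$. Let $Z\sim N(0,I_d)$ be independent of $W$, and put
\[
Q_t=Q_t(u,v):=\Pp\bigl(Z+vW_t\in(u+v)\conv W_{[0,t]}\bigr).
\]
By scaling, $Q_t(u,v)=Q_1(\sqrt t\,u,\sqrt t\,v)$. The number $Q_1$ is the probability that the origin is absorbed by the path
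\begin{equation}\label{eq:Y}
Y_s:=W_s-\frac{Z+vW_1}{u+v},\qquad0\le s\le1.
\end{equation}
Given its endpoints, $Y$ is a Brownian bridge. Since $Y_1-Y_0=W_1$ and $uY_0+vY_1=-Z$,
\begin{equation}\label{eq:ABC}
Q_1(u,v)=\Ee_{A,B,C}\,P_d
\qquad\text{with}\qquad
A=1+u^2,\quad B=1+v^2,\quad C=1-uv.
\end{equation}
For $s\ge0$, define the smooth functions
\[
\theta(s):=\arsinh(us)+\arsinh(vs),
\qquad
b(s):=\frac{\Psi_{d+1}(\theta(s))}{\sinh\theta(s)},\quad b(0):=0.
\]

\begin{proposition}\label{prop:abel}
For all $u,v,t>0$,
\begin{equation}\label{eq:abel}
Q_t=\frac2\pi\int_0^{\sqrt t}\frac{(s\,b(s))'}{\sqrt{t-s^2}}\,\dint s.
\end{equation}
\end{proposition}

\begin{proof}
If compact convex sets converge in the Hausdorff metric, their indicators converge off the boundary of the limit, which is a Lebesgue null set. Since $Z$ has a density, $Q_t(u,v)$ is continuous in $(t,u,v)$ and is the limit of its grid approximations. We may therefore assume $u\ne v$.

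\medskip
\emph{Step 1: Pass to a cone.}
Let $\mathbf e$ be an independent exponential time of rate $1/2$. For $\delta>0$, put $N:=\lfloor\mathbf e/\delta\rfloor$ and
\[
Q^\delta:=\Pp\bigl(Z+vW_{N\delta}\in(u+v)\conv\{W_{i\delta}:0\le i\le N\}\bigr).
\]
Then $Q^\delta\to\Ee Q_{\mathbf e}$ as $\delta\downarrow0$. Given $N=n$, the event defining $Q^\delta$ occurs exactly when the simplicial cone
\[
\mathbb W_n:=\bigl\{(s,x)\in[0,\infty)\times\R^n:
us\sqrt\delta\ge x_1\ge\cdots\ge x_n\ge-vs\sqrt\delta\bigr\}
\]
contains a nonzero vector of the kernel of the standard Gaussian map
\[
(s,x)\longmapsto-sZ+\sum_{i=1}^nx_i\,\frac{W_{i\delta}-W_{(i-1)\delta}}{\sqrt\delta}.
\]
Thus \eqref{eq:crofton} applies.

\medskip
\emph{Step 2: Project a Gaussian vector onto the cone.}
Write the standard Gaussian vector as $(\eta,g)$, where $\sqrt\delta\,g_i=\beta_{i\delta}-\beta_{(i-1)\delta}$ for a real Brownian motion $\beta$. Let $\ell_j$ and $\sigma_j$ be the durations and slopes of the faces of the concave majorant of the points $(i\delta,\beta_{i\delta})$, $0\le i\le N$. Put $\hat g_i:=\sqrt\delta\,\sigma_j$ if step $i$ belongs to face $j$.

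For nonincreasing $x$, summation by parts gives $\langle g-\hat g,x\rangle\le0$, with equality if $x$ is constant on each face. Hence $\|g-x\|^2\ge\|g-\hat g\|^2+\|\hat g-x\|^2$, with equality in the same case. For fixed $s$, the optimal $x$ is therefore obtained from $\hat g$ by truncating the slopes to $[-vs,us]$. The first coordinate $s_*$ of the projection minimizes
\[
(s-\eta)^2+\sum_j\ell_j\bigl[(\sigma_j-us)_+^2+(-\sigma_j-vs)_+^2\bigr]
\]
over $s\ge0$. This function is strictly convex. Differentiating it shows that, for $s\ge0$,
\begin{equation}\label{eq:sstar}
s_*>s\iff\eta+u\sum_j\ell_j(\sigma_j-us)_++v\sum_j\ell_j(-\sigma_j-vs)_+>s.
\end{equation}
The dimension $J$ is the number of strict inequalities in the chain defining $\mathbb W_N$. Thus $J=0$ if $s_*=0$, and $J=1+M(s_*)$ otherwise, where $M(s):=\#\{j:-vs<\sigma_j<us\}$.

By (F1), the faces form a Poisson process, and $M(s)$ is Poisson with mean
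\[
\theta_\delta(s):=\sum_{k\ge1}\frac{\eee^{-k\delta/2}}k
\bigl[\Phi(us\sqrt{k\delta})-\Phi(-vs\sqrt{k\delta})\bigr].
\]
By \eqref{eq:sstar}, the event $\{s<s_*\le s'\}$ depends only on $\eta$ and the faces with slopes outside $(-vs,us)$. It is therefore independent of $M(s)$. Partition $(0,\infty)$ into such intervals, let the mesh tend to zero, and use the left continuity of $M$. This shows that, given $s_*$, the variable $M(s_*)$ is Poisson with mean $\theta_\delta(s_*)$. Since $\Psi_d(0)=0$, formula \eqref{eq:crofton} gives
\[
Q^\delta=2\,\Ee\bigl[\eee^{-\theta_\delta(s_*)}\Psi_d(\theta_\delta(s_*))\bigr].
\]

\medskip
\emph{Step 3: Let $\delta\downarrow0$.}
The sum $\theta_\delta(s)$ is a Riemann sum of a decreasing integrable function. It tends to
\[
\int_0^\infty\frac{\eee^{-t/2}}{\sqrt t}\int_{-vs}^{us}\varphi(r\sqrt t)\,\dint r\,\dint t
=\int_{-vs}^{us}\frac{\dint r}{\sqrt{1+r^2}}=\theta(s),
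\]
and monotonicity in $s$ makes the convergence locally uniform.

The two sums in \eqref{eq:sstar} involve disjoint ranges of slopes and are independent. The first equals $\max_{i\le N}(\beta_{i\delta}-us\,i\delta)$. It converges to $\sup_{t\le\mathbf e}(\beta_t-ust)$, which is exponential with rate $us+\sqrt{1+u^2s^2}$. By symmetry, the second has the same limit law with $v$ in place of $u$. Put
\[
k_0:=\sqrt{s^2+u^{-2}},\qquad k_1:=\sqrt{s^2+v^{-2}},
\]
\[
F_i(s):=\int_0^\infty\varphi(s-r)\eee^{-(s+k_i)r}\,\dint r
=\eee^{(k_i^2-s^2)/2}\,\Phi(-k_i).
\]
With standard exponential variables $E_0,E_1$, independent of each other and of $\eta$, the probability $\Pp(s_*>s)$ tends to
\[
R(s):=\Pp\Bigl(\eta+\frac{E_0}{s+k_0}+\frac{E_1}{s+k_1}>s\Bigr)
=\Phi(-s)+\frac{(s+k_1)F_0-(s+k_0)F_1}{k_1-k_0}.
\]
Since $R$ is smooth and vanishes at infinity,
\[
\Ee Q_{\mathbf e}=-2\int_0^\infty R'(s)\,\eee^{-\theta(s)}\Psi_d(\theta(s))\,\dint s.
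\]

\medskip
\emph{Step 4: Simplify and invert the Laplace transform.}
From $k_i'=s/k_i$ and $F_i'=-s\varphi(s)/k_i$ we obtain
\[
-R'=\frac{(s+k_0)(s+k_1)}{k_0k_1}\Bigl[\varphi-\frac{F_0-F_1}{k_1-k_0}\Bigr].
\]
Furthermore,
\begin{equation}\label{eq:thetafacts}
\eee^\theta=uv(s+k_0)(s+k_1),\qquad
\theta'=\frac{k_0+k_1}{k_0k_1},\qquad
\sinh\theta=uvs(k_0+k_1).
\end{equation}
Hence $-R'\eee^{-\theta}=\theta'H$, where
\[
H:=\frac1{uv}\Bigl[\frac{\varphi}{k_0+k_1}-\frac{F_0-F_1}{k_1^2-k_0^2}\Bigr],
\qquad
H'=-\frac{s\varphi}{uv(k_0+k_1)}=-\frac{s^2\varphi}{\sinh\theta}.
\]
In computing $H'$ we used that $k_1^2-k_0^2$ is constant. As $\Psi_{d+1}'=\Psi_d$, integration by parts gives $\Ee Q_{\mathbf e}=2\int_0^\infty s^2\varphi(s)b(s)\,\dint s$. Replacing $(u,v)$ by $(u/m,v/m)$, we get, for every $m>0$,
\[
\int_0^\infty\frac{m^2}2\eee^{-m^2t/2}Q_t\,\dint t
=2m^3\int_0^\infty s^2\varphi(ms)b(s)\,\dint s
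=2m\int_0^\infty\varphi(ms)(s\,b(s))'\,\dint s.
\]
The right-hand side of \eqref{eq:abel} has the same transform, because
\[
\int_{s^2}^\infty\frac{m^2\eee^{-m^2t/2}}{\pi\sqrt{t-s^2}}\,\dint t=2m\varphi(ms).
\]
Both sides of \eqref{eq:abel} are continuous in $t$, so they agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{subsec:gauss}
Put $L:=(u^2+v^2+2uv\cosh\theta)^{1/2}$. Squaring shows that $uv(k_0+k_1)=L$, so \eqref{eq:thetafacts} gives
\begin{equation}\label{eq:L}
s=\frac{\sinh\theta}L,\qquad s\,b(s)=\frac{\Psi_{d+1}(\theta)}L.
\end{equation}
For the parameters in \eqref{eq:ABC} we have $L^2-\sinh^2\theta=\Delta(\theta)$ and $uv=1-C$. Taking $\theta$ as the integration variable in \eqref{eq:abel} with $t=1$ gives \eqref{eq:gauss} for these parameters.

By \eqref{eq:invariance}, both sides of \eqref{eq:gauss} depend only on the pair $(\sqrt{AB},C)$. The identity is thus proved on the open set
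\begin{equation}\label{eq:open}
\{(A,B,C):A,B>0,\ C<1,\ \sqrt{AB}>2-C\}.
\end{equation}
It remains to check that both sides are real-analytic on the connected set of all allowed parameters. The left-hand side is a quotient of Laplace transforms. On the right, substitute $\theta=\theta_*r$. The functions $\Delta(\theta_*r)/(1-r^2)$ and $\Delta(\theta_*r)+\sinh^2(\theta_*r)$ are positive and jointly analytic in the parameters and $r\in[0,1]$. So the right-hand side is the integral of a jointly analytic function against $(1-r^2)^{-1/2}\dint r$ over $[0,1]$, and it is analytic as well. \qed

\subsection{The derivative of the absorption probability}
For $t>0$ and $c=\cosh\theta\ge1$, put
\[
\Pi(t):=(1+tu^2)(1+tv^2),\qquad
D(t,c):=\Pi(t)-(c-tuv)^2=tL^2-c^2+1,
\]
\[
I(t):=\int_0^\infty\frac{\theta^{d-2}}{(d-2)!}\,D(t,\cosh\theta)_+^{1/2}\,\dint\theta.
\]
Note that $D(t,\cosh\theta)$ is the function $\Delta(\theta)$ attached by \eqref{eq:ABC} to the pair $(\sqrt t\,u,\sqrt t\,v)$.

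\begin{lemma}\label{lem:derivative}
We have $Q_{0+}=0$ and $Q_t'=I(t)/(\pi t\,\Pi(t))$ for $t>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:abel} and $b(0)=0$. For smooth $f$, the substitution $s=\sqrt t\,r$ shows that
\[
\frac{\dint}{\dint t}\int_0^{\sqrt t}\frac{f(s)\,\dint s}{\sqrt{t-s^2}}
=\frac1{2t}\int_0^{\sqrt t}\frac{sf'(s)\,\dint s}{\sqrt{t-s^2}}.
\]
Apply this to \eqref{eq:abel} and to $\mathcal J(t):=\int_0^{\sqrt t}s^3b'(s)(t-s^2)^{-1/2}\dint s$. The result is
\begin{equation}\label{eq:QJ}
tQ_t'-\frac2\pi\mathcal J'(t)
=\frac1{\pi t}\int_0^{\sqrt t}\bigl(s^2b'(s)\sqrt{t-s^2}\bigr)'\,\dint s=0.
\end{equation}
Let $c_t>1$ solve $D(t,c_t)=0$. By \eqref{eq:L},
\[
\mathcal J(t)=\int_1^{c_t}\frac{g(c)\,\dint c}{L^2\sqrt{D(t,c)}},
\qquad
g(\cosh\theta):=\Psi_d(\theta)\sinh\theta-\Psi_{d+1}(\theta)\cosh\theta.
\]
Here $g'(c)=\Psi_{d-1}(\theta)-\Psi_{d+1}(\theta)=\theta^{d-1}/(d-1)!$, and $g(1)=g'(1)=0$.

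For $t>t_0(c):=(c^2-1)/L^2$, define
\[
\mathcal G(t,c):=\int_{t_0(c)}^t\frac{\sqrt{D(r,c)}}{2\Pi(r)}\,\dint r.
\]
We claim that $\partial_c^2\mathcal G=L^{-2}D^{-1/2}$. Since $\partial_c^2\sqrt D=-\Pi D^{-3/2}$ and $\partial_tD=L^2$, both sides have $t$-derivative $-\frac12D^{-3/2}$. Their difference is therefore constant in $t$. On the other hand, $D=L^2(t-t_0(c))$, so $\mathcal G$ is $(t-t_0(c))^{3/2}$ times a function that is analytic in $(t,c)$ near the curve $t=t_0(c)$. The difference thus expands in odd powers of $(t-t_0(c))^{1/2}$. A constant of this form is zero, which proves the claim.

Now integrate by parts twice in $c$. The boundary terms vanish because $g=g'=0$ at $1$ and $\mathcal G=\partial_c\mathcal G=0$ at $c_t$. By Tonelli's theorem,
\[
\mathcal J(t)=\int_1^{c_t}g''(c)\,\mathcal G(t,c)\,\dint c=\int_0^t\frac{I(r)}{2\Pi(r)}\,\dint r.
\]
Inserting this into \eqref{eq:QJ} completes the proof.
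\end{proof}

For $d=2$ and $u=v=1$, the substitution $s=\sinh(\theta/2)$ gives $I(t)=\pi t$. Hence $Q_t=t/(1+t)$, and $t=T/(2-T)$ yields \eqref{eq:slepian}.

\section{Absorption probabilities for prescribed endpoints}\label{sec:endpoints}

\subsection{Gaussian averages of the kernel}
The kernel $\psi$ is designed so that its Gaussian averages reproduce the integral $I$ from Lemma~\ref{lem:derivative}.

\begin{lemma}\label{lem:average}
For all $A,B>0$ and $C^2<AB$,
\[
\Ee_{A,B,C}\,\psi=\frac1{\pi A}\int_0^{\theta_*}\frac{\theta^{d-2}}{(d-2)!}\sqrt{\Delta(\theta)}\,\dint\theta.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Absorb the area factor.}
Put $\Delta_0:=AB-C^2$. The Gram matrix $M$ of $(x,y)$ has the Wishart law with $d$ degrees of freedom and scale matrix
\[
\Sigma=\frac1{\Delta_0}\begin{pmatrix}B&C\\C&A\end{pmatrix}.
\]
Its density is proportional to $(\det M)^{(d-3)/2}\eee^{-\operatorname{tr}(\Sigma^{-1}M)/2}$. The area $|x\wedge y|=\sqrt{\det M}$ is distributed as $\Delta_0^{-1/2}$ times a product of independent chi variables with $d$ and $d-1$ degrees of freedom. So its mean is $(d-1)\Delta_0^{-1/2}$. Weighting by this area raises the number of degrees of freedom by one. Therefore
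\[
\Ee_{A,B,C}\,\psi=\frac{d-1}{\sqrt{\pi\Delta_0}\,\Gamma(d/2)}\,
\Ee\bigl[\xi^{-(d+1)/2}k_\xi(M')\bigr],
\qquad
k_r(M):=\frac{\bigl((r-M_{12})^2-M_{11}M_{22}\bigr)_+^{1/2}}{M_{22}},
\]
where $M'$ is Wishart with $d+1$ degrees of freedom and scale $\Sigma$, independent of $\xi$.

\medskip
\emph{Step 2: Replace the Wishart matrix by a scalar.}
By the formula for the roots of a quadratic, $2k_r(M)$ is the length of the interval
\[
\{\omega\in\R:M_{11}+2\omega M_{12}+\omega^2M_{22}<2r\omega\}.
\]
For fixed $\omega$, the left-hand side of this inequality has the same law for $M=M'$ as for $M=\chi^2_{d+1}\Sigma$. By Tonelli's theorem, $\Ee k_r(M')=\Ee k_r(\chi_{d+1}^2\Sigma)$. Substitute $\chi^2_{d+1}=2rt$ and note that
\[
k_r(2rt\Sigma)=\frac{\sqrt{\Delta_0}}{2tA}\bigl(AB-(C+2t)^2\bigr)_+^{1/2}.
\]
The power of $r=\xi$ cancels, and we obtain
\[
\Ee_{A,B,C}\,\psi=\frac{d-1}{2A\sqrt\pi\,\Gamma(\frac d2)\Gamma(\frac{d+1}2)}
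\int_0^\infty t^{(d-3)/2}\,\Ee[\eee^{-t\xi}]\,\bigl(AB-(C+2t)^2\bigr)_+^{1/2}\,\dint t.
\]

\medskip
\emph{Step 3: Insert the law of $\xi$.}
By definition,
\[
\Ee[\eee^{-t\xi}]=\frac1{\sqrt{1+t}}\Bigl(\frac{\arsinh\sqrt t}{\sqrt t}\Bigr)^{d-2}.
\]
For $t=\sinh^2(\theta/2)$ we have $2t=\cosh\theta-1$ and $t^{(d-3)/2}\Ee[\eee^{-t\xi}]\,\dint t=(\theta/2)^{d-2}\dint\theta$. The duplication formula $\Gamma(\frac d2)\Gamma(\frac{d+1}2)=2^{1-d}\sqrt\pi\,(d-1)!$ gives the stated constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:endpoints}}
In view of Lemma~\ref{lem:bridge}, only \eqref{eq:endpoints} remains. Denote its right-hand side by $\widetilde P(x,y)\in[0,\infty]$. By \eqref{eq:psi}, $\psi(kx,y/k)=k^2\psi(x,y)$, and so $\psi_s(x,z)=s^{-2}\psi(x,z/s)$. Together with \eqref{eq:inversion}, this gives
\begin{equation}\label{eq:Ptilde}
\widetilde P(x,y)=\int_0^\infty\Ee\,\psi(x,y+hx+W_h)\,\dint h
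=\int_0^1\Ee\,\psi_s(x,W^{x,y}_s)\,\dint s.
\end{equation}
The first expression and Brownian scaling show that $\widetilde P$ has the invariance \eqref{eq:invariance}.

\medskip
\emph{Step 1: Compare Gaussian averages.}
Let $Y$ be the path \eqref{eq:Y}. The vectors
\[
Y_s-Y_0=W_s,\qquad uY_0+vY_s=-Z-v(W_1-W_s)
\]
are independent, with coordinate variances $s$ and $1+v^2(1-s)$. Hence $(Y_0,Y_s)/\sqrt s$ has the endpoint law attached by \eqref{eq:ABC} to $(\sqrt t\,u,\sqrt t\,v)$, where
\[
t=\frac s{1+v^2(1-s)},\qquad\frac{\dint s}s=\frac{\dint t}{t(1+tv^2)}.
\]
Lemmas~\ref{lem:average} and~\ref{lem:derivative} now give
\[
\Ee\,\widetilde P(Y_0,Y_1)=\int_0^1\frac{I(t)}{\pi(1+tu^2)}\,\frac{\dint s}s
=\int_0^1\frac{I(t)\,\dint t}{\pi t\,\Pi(t)}=Q_1=\Ee\,P_d(Y_0,Y_1).
\]
By the invariance \eqref{eq:invariance}, $\Ee_{A,B,C}\,\widetilde P=\Ee_{A,B,C}\,P_d$ throughout the open set \eqref{eq:open}.

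\medskip
\emph{Step 2: Deduce equality almost everywhere.}
Consider the images of the measures $P_d\,\dint x\,\dint y$ and $\widetilde P\,\dint x\,\dint y$ under the Gram map. Their Laplace transforms are finite and equal on an open subset of $\R^3$, so the images coincide. Both $P_d$ and $\widetilde P$ are functions of the Gram matrix, and hence they agree almost everywhere. The maps $x\mapsto kOx$ act transitively on $\R^d\setminus\{0\}$. Thus $P_d(x,\cdot)=\widetilde P(x,\cdot)$ almost everywhere for \emph{every} $x\ne0$.

\medskip
\emph{Step 3: Remove the exceptional set.}
Fix $x,y\ne0$ and $h>0$, and put $s=1/(1+h)$. Given $W_s^{x,y}=z$, the path on $[0,s]$ absorbs the origin with probability $P_d(x/\sqrt s,z/\sqrt s)=P_d(x,z/s)$. Since $W_h$ has a density, \eqref{eq:inversion} and Step~2 give
\[
\Pp\bigl(0\in\conv W^{x,y}_{[0,s]}\bigr)=\Ee\,\widetilde P(x,y+hx+W_h)
=\int_h^\infty\Ee\,\psi(x,y+rx+W_r)\,\dint r.
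\]
Let $h\downarrow0$. The left-hand side tends to $P_d(x,y)$ by Lemma~\ref{lem:bridge}, and the right-hand side tends to $\widetilde P(x,y)$. \qed

\subsection{Proof of Theorem~\ref{thm:joint}}
The time $\tau_x$ is almost surely finite, by scaling and because $0$ is interior to $\conv W_{[0,1]}$. Let $\mu$ be the law of $(\tau_x,x+W_{\tau_x})$, and let $\widetilde\mu$ be the measure with density $p_s(x,z)\psi_s(x,z)$. By \eqref{eq:Ptilde} and scaling, the measure $\Pp(\tau_x\le t,\ x+W_t\in\dint y)$ has density
\[
p_t(x,y)\,P_d\Bigl(\frac x{\sqrt t},\frac y{\sqrt t}\Bigr)
=\int_{\{s<t\}}p_{t-s}(z,y)\,\widetilde\mu(\dint s,\dint z).
\]
In particular, $\widetilde\mu$ is finite. Take the Fourier transform in $y$, and compute it a second time by the strong Markov property at $\tau_x$. After cancelling $\eee^{-t\|k\|^2/2}$, we find
\[
\int_{\{s\le t\}}\eee^{\mathrm i\langle k,z\rangle+s\|k\|^2/2}\,(\mu-\widetilde\mu)(\dint s,\dint z)=0,
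\qquad t>0,\quad k\in\R^d.
\]
For each $k$, the time marginal of $\eee^{\mathrm i\langle k,z\rangle}(\mu-\widetilde\mu)$ therefore vanishes. Uniqueness of Fourier transforms gives $\mu=\widetilde\mu$. \qed

\section{Absorption probabilities for symmetric L\'evy processes}\label{sec:levy}

Let $X$ be admissible. If $f$ is a nonzero linear functional, then $f(X)$ is symmetric and not compound Poisson. So $f(X_t)$ is atomless for every $t>0$, by~\cite[Theorem~27.4]{Sato}. Put $\cK_r:=\overline{\conv}\,X_{[0,r]}$, and let $X'$ be a copy of $X_1$, independent of everything else. Then
\[
\nu_X(T)=\Pp(X'\notin\cK_r),\qquad r=\eee^T-1.
\]

\subsection{A random zonotope}
Let $L_0:=r$ and $L_i:=\vartheta_iL_{i-1}$, where the $\vartheta_i$ are independent, uniform on $[0,1]$, and independent of $X$. Retain each interval $(L_i,L_{i-1}]$ independently with probability $1/2$. Let $(R_j,R_j+\ell_j]$ be the $j$th retained interval, and let $\zeta_j$ be the increment of $X$ over it. Define
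\[
\cZ_r:=\sum_{j\ge1}[-\zeta_j,\zeta_j].
\]

\begin{lemma}\label{lem:zonotope}
In every dimension $d\ge1$, we have $\sum_j\|\zeta_j\|<\infty$ almost surely, and $\Pp(y\in\cK_r)=\Pp(y\in\cZ_r)$ for all $y\in\R^d$.
\end{lemma}

\begin{proof}
Put $N_0:=n$ and $N_i:=\lfloor\vartheta_iN_{i-1}\rfloor$. The nonzero differences $N_{i-1}-N_i$ are distributed as the cycle lengths of a uniform permutation of $n$ elements. Let
\[
\cK^n:=\conv\{X_{jr/n}:0\le j\le n\},\qquad
z_i^n:=X_{rN_{i-1}/n}-X_{rN_i/n}.
\]
By (F3), the sets $\cK^n$ and $\sum_i[0,z_i^n]$ meet any given convex set with the same probability.

For a compact convex set $K$ and a vector $z$,
\[
\ind_{K+[0,z]}+\ind_{K+[-z,0]}=\ind_K+\ind_{K+[-z,z]}.
\]
Given $(N_i)$, the $z_i^n$ are independent and symmetric. Apply this identity to one summand at a time, including a closed ball of arbitrary radius in $K$. With $\varepsilon_i\in\{0,1\}$ denoting the retention indicators, we get
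\begin{equation}\label{eq:dist}
\dist(y,\cK^n)\stackrel{\rm d}=\dist\Bigl(y,\sum_i\varepsilon_i[-z_i^n,z_i^n]\Bigr).
\end{equation}

For each $i$, the vector $z_i^n$ tends in probability to $z_i:=X_{L_{i-1}}-X_{L_i}$. To control the tails, apply (F3) to half-spaces, conditionally on $\vartheta_1,\ldots,\vartheta_k$. For each linear functional $f$, the sum $\sum_{i>k}f(z_i^n)_+$ then has the law of $\max_{j\le N_k}f(X_{jr/n})$, which is at most $\sup_{t\le L_k}f(X_t)$. Take for $f$ the coordinates and their negatives. This shows that $\sum_{i>k}\|z_i^n\|\to0$ in probability as $k\to\infty$, uniformly in $n$. Hence $\sum_i\|z_i\|<\infty$ almost surely, and $\sum_i\|z_i^n-z_i\|\to0$ in probability. Letting $n\to\infty$ along powers of two in \eqref{eq:dist} shows that $\dist(y,\cK_r)$ and $\dist(y,\cZ_r)$ have the same law.
\end{proof}

We need two properties of the construction. First, given the first $j$ retained intervals and their increments, $\sum_{i>j}[-\zeta_i,\zeta_i]$ is a copy of $\cZ_{R_j}$. Second, on the scale $t\mapsto\frac12\log(r/t)$, the left endpoints of the retained and of the discarded intervals form independent Poisson processes of rate one. We may thus write
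\begin{equation}\label{eq:sticks}
R_j=r\eee^{-2\gamma_j},\qquad
\ell_j=R_j(\eee^{2w_j}-1),\qquad
w_j=\min(\gamma_j-\gamma_{j-1},E_j).
\end{equation}
Here $0=\gamma_0<\gamma_1<\cdots$ are the arrival times of a unit Poisson process, and the $E_j$ are independent standard exponential variables, independent of $(\gamma_j)$.

\subsection{Dimension one}
\begin{lemma}\label{lem:one}
Let $X$ be a real admissible process, and put $n(s):=\Pp(X'\notin\cK_s)$. Then
\[
\frac2\pi\arctan\frac1{\sqrt s}\le n(s)\le\frac1{\sqrt{1+s}},\qquad s>0.
\]
If $X$ is $\alpha$-stable, then $n(s)\sim c_\alpha s^{-1/2}$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Write $\overline X_s:=\sup_{t\le s}X_t$. By symmetry, $n(s)=\Pp(|X'|>\overline X_s)$.

\medskip
\emph{Lower bound.}
By L\'evy's reflection inequality, $|X_t|$ stochastically dominates $\overline X_t$. The variables $X_1-\inf_{[0,1]}X$ and $X_1-\inf_{[1,1+s]}X$ are independent and distributed as $\overline X_1$ and $\overline X_s$. Hence $n(s)\ge\Pp(\inf_{[0,1]}X<\inf_{[1,1+s]}X)$. The time of the infimum over $[0,1+s]$ is almost surely unique and has the arcsine law~\cite[Chapter~VI]{Bertoin}. The last probability is therefore $\frac2\pi\arcsin((1+s)^{-1/2})$, which is the stated bound.

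\medskip
\emph{Upper bound.}
Fix $k\ge1$, and put $S_j:=X_{j/k}$ and $m:=\lfloor k(1+s)\rfloor$. Expand the exponential in (F4). It shows that the law of $S_k$ given $S_1,\ldots,S_k>0$ is a mixture of laws of sums
\[
|S^{(1)}_{j_1}|+\cdots+|S^{(p)}_{j_p}|,\qquad j_1+\cdots+j_p=k,
\]
built from independent copies of the walk. By the triangle inequality, each such sum stochastically dominates $|S_k|$. The function $\phi(x):=\Pp(x+S_j>0\text{ for }0\le j\le m-k)$ is nondecreasing. Consequently,
\[
n(s)\le\Ee\,\phi(|S_k|)\le\Ee[\phi(S_k)\mid S_1,\ldots,S_k>0]=\frac{q_m}{q_k}.
\]
As $k\to\infty$, this ratio tends to $(1+s)^{-1/2}$.

\medskip
\emph{The stable case.}
Normalize $X$ to have characteristic exponent $|z|^\alpha$. The bivariate ladder exponent then satisfies $\kappa(\lambda,0)=\lambda^{1/2}$ and $\kappa(0,\beta)=\beta^{\alpha/2}$. For an independent exponential time $\mathbf e_\lambda$ of rate $\lambda$, the ratio $\Pp(\overline X_{\mathbf e_\lambda}<x)/\kappa(\lambda,0)$ increases, as $\lambda\downarrow0$, to the ladder-height renewal function $x^{\alpha/2}/\Gamma(1+\alpha/2)$; see~\cite[Chapters~VI and~VIII]{Bertoin}. Using $\Ee|X_1|^p=\frac2\pi\Gamma(p)\Gamma(1-p/\alpha)\sin(\pi p/2)$ with $p=\alpha/2$, we get
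\[
\lim_{\lambda\downarrow0}\lambda^{-1/2}\,\Ee\,n(\mathbf e_\lambda)
=\frac{\Ee|X_1|^{\alpha/2}}{\Gamma(1+\alpha/2)}=\sqrt\pi\,c_\alpha.
\]
Since $n$ is monotone, Karamata's Tauberian theorem gives $n(s)\sim c_\alpha s^{-1/2}$.
\end{proof}

\subsection{Reduction to dimension one}
Let $d\ge2$ again. Almost surely, $\zeta_1,\ldots,\zeta_d$ are linearly independent. For a proper subset $I$ of $\{1,\ldots,d\}$, let $f_I$ be a nonzero linear functional that vanishes at the vectors $\zeta_j$, $j\in I$, chosen as a measurable function of these vectors. Put $f:=f_{\{1,\ldots,d-1\}}$. For a fixed functional $g\ne0$, let $n_g$ be the function of Lemma~\ref{lem:one} for the process $g(X)$.

\begin{proposition}\label{prop:reduction}
We have $\nu_X(T)\ge\Ee\,n_f(R_{d-1})$ for all $T>0$. For fixed $d$, the difference between the two sides is $o(\Lambda_d(T))$ as $T\to\infty$.
\end{proposition}

\begin{proof}
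Consider the events
\[
\mathcal N:=\{X'\notin\cZ_r\},\qquad
\mathcal N':=\{f(X')\notin f(\cZ_r)\}\subseteq\mathcal N.
\]
Lemma~\ref{lem:zonotope}, applied in dimensions $d$ and $1$, gives $\Pp(\mathcal N)=\nu_X(T)$ and $\Pp(\mathcal N')=\Ee\,n_f(R_{d-1})$. It remains to estimate $\Pp(\mathcal N\setminus\mathcal N')$.

Let $\mathcal L$ be the $\sigma$-field generated by the first $d$ retained intervals. Constants implicit in $\lesssim$ depend only on $d$. For a fixed functional $g\ne0$ and an independent copy $X''$ of $X$, we have
\begin{equation}\label{eq:KR}
\Pp\bigl(|g(X_\ell)|\le3|g(X''_s)|\bigm|X''_s\bigr)\lesssim\sqrt{\frac{s}{\ell\,\Upsilon}}.
\end{equation}
Here $\Upsilon$ is the tail function of $|g(X_s)|$ evaluated at $|g(X_s'')|$, so it is uniform on $[0,1]$. For $\ell\ge s$, the bound is (F5) applied to $\lfloor\ell/s\rfloor$ increments of duration $s$. For $\ell<s$ it is trivial.

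\medskip
\emph{Step 1: A bound for large $R_d$.}
On $\mathcal N$, the point $X'$ lies neither in $\sum_{j\le d}[-\zeta_j,\zeta_j]$ nor in $\cZ':=\sum_{j>d}[-\zeta_j,\zeta_j]$. The first condition means that $|g_i(X')|>|g_i(\zeta_i)|$ for some $i\le d$, where $g_i:=f_{\{1,\ldots,d\}\setminus\{i\}}$. Integrate out $\zeta_i$ by \eqref{eq:KR} with $s=1$, and use $\Ee[\Upsilon^{-1/2};F]\le2\,\Pp(F)^{1/2}$ for any event $F$. This gives
\begin{equation}\label{eq:bound1}
\Pp(\mathcal N\mid\mathcal L)
\lesssim\Pp(X'\notin\cZ'\mid\mathcal L)^{1/2}\sum_{i\le d}\ell_i^{-1/2}
\lesssim R_d^{-2/3}\sum_{i\le d}w_i^{-1/2}.
\end{equation}
For the last step, $\ell_i\ge2R_dw_i$ by \eqref{eq:sticks}. Moreover, $\Pp(X'\notin\cZ'\mid\mathcal L)\lesssim R_d^{-1/3}$ by Lemma~\ref{lem:zonotope} and by (F2) for the walk $X_1,X_2,\ldots$

\medskip
\emph{Step 2: A bound for bounded $R_d$.}
On $\mathcal N\setminus\mathcal N'$ there is $z\in\sum_{j\ge d}[-\zeta_j,\zeta_j]$ with $f(X'-z)=0$. Then $X'-z=\sum_{i<d}a_i\zeta_i$, and $|a_i|>1$ for some $i<d$. For this $i$ and $h_i:=f_{\{1,\ldots,d-1\}\setminus\{i\}}$,
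\[
|h_i(\zeta_i)|\le|h_i(X')|+|h_i(\zeta_d)|+\sum_{j>d}|h_i(\zeta_j)|.
\]
Fix $i$, and condition on $\mathcal L$ and $h_i$. The three terms on the right are independent of $\zeta_i$. They are stochastically dominated by $|h_i(X''_s)|$ with $s=1$, $\ell_d$ and $R_d$, respectively. For the third term this follows from Lemma~\ref{lem:zonotope} in dimension one and L\'evy's inequality. One of the three terms is at least $|h_i(\zeta_i)|/3$, so \eqref{eq:KR} gives
\begin{equation}\label{eq:bound2}
\Pp(\mathcal N\setminus\mathcal N'\mid\mathcal L)\lesssim\sum_{i<d}\sqrt{\frac{1+\ell_d+R_d}{\ell_i}}.
\end{equation}

\medskip
\emph{Step 3: Integrate over $R_d$.}
Put $\rho:=\frac12\log r$ and assume $\rho\ge1$. Note that $\Lambda_d(2\rho)\sim\Lambda_d(T)$. Since $\gamma_d$ has a gamma density,
\[
\frac{\Pp(\mathcal N\setminus\mathcal N')}{\Lambda_d(2\rho)}
=\int_{-\infty}^\rho\eee^x\Bigl(1-\frac x\rho\Bigr)^{d-1}
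\Pp\bigl(\mathcal N\setminus\mathcal N'\mid R_d=\eee^{2x}\bigr)\,\dint x.
\]
Under this conditioning, the gaps $\gamma_j-\gamma_{j-1}$, $j\le d$, are uniform on the simplex with sum $\rho-x$. For fixed $x$ they all tend to infinity in probability as $\rho\to\infty$. By \eqref{eq:sticks}, $\ell_d$ stays tight, while $\ell_i\to\infty$ in probability for $i<d$. Thus \eqref{eq:bound2}, together with the trivial bound $1$, shows that the integrand tends to zero.

For $x\le0$, the integrand is at most $\eee^x(1+|x|)^{d-1}$. For $0<x<\rho$, the conditional mean of $w_i^{-1/2}$ is $\lesssim1+(\rho-x)^{-1/2}$, and $(1-x/\rho)^{d-1}\le\min(1,\sqrt{\rho-x})$. By \eqref{eq:bound1}, the integrand is then $\lesssim\eee^{-x/3}$. Dominated convergence completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:levy} and~\ref{thm:highdim}}
Let $n$ be any bounded deterministic function with $n(s)\sim cs^{-1/2}$ as $s\to\infty$, where $c>0$. Then
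\[
\Ee\,n(R_{d-1})=\eee^{-\rho}\int_{-\infty}^\rho\eee^xn(\eee^{2x})\,\frac{(\rho-x)^{d-2}}{(d-2)!}\,\dint x
\sim c\,\Lambda_d(T).
\]
Indeed, $\eee^xn(\eee^{2x})\to c$ as $x\to\infty$, and any fixed range $x\le x_0$ contributes only $O(\rho^{d-2})$ to the integral. Apply this to the two bounds in Lemma~\ref{lem:one}, which hold for $n_f$ whatever the value of $f$. With Proposition~\ref{prop:reduction}, we obtain \eqref{eq:levy}. If $X$ is $\alpha$-stable, every process $g(X)$ with $g\ne0$ is a multiple of the standard symmetric $\alpha$-stable process. Then $n_f$ does not depend on $f$, and the last assertion of Lemma~\ref{lem:one} gives \eqref{eq:stable}. This proves Theorem~\ref{thm:levy}.

In the setting of Theorem~\ref{thm:highdim}, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:one} give
\[
\nu_{X^{(d)}}(T_d)\ge\frac2\pi\,\Ee\arctan\frac{\eee^{\gamma_{d-1}}}{\sqrt{\eee^{T_d}-1}}.
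\]
By the central limit theorem, $(\gamma_{d-1}-T_d/2)/\sqrt d$ converges in law to $N(-z,1)$. Hence the right-hand side tends to $1-\Phi(z)$. In the other direction, $\nu_{X^{(d)}}(T_d)$ is at most the non-absorption probability of the walk $X^{(d)}_1,\ldots,X^{(d)}_n$ with $n=\lfloor\eee^{T_d}\rfloor$. By (F2), this also tends to $1-\Phi(z)$. \qed

\end{document}
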